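\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\DeclareMathOperator{\imaginary}{Im}
\DeclareMathOperator{\dist}{dist}

\title[Orthogonal Polynomials without Riemann--Hilbert Problems]{Orthogonal Polynomials without Riemann--Hilbert Problems: Weights Analytic in a Lens}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Piorkowski's error estimates for the asymptotics of polynomials orthogonal on $[-1,1]$ with a weight that is analytic only in a lens. The polynomial is integrated against one explicit kernel, and the integral is evaluated in two ways. No Riemann--Hilbert problem, $L^p$-theory of singular integrals or Szeg\H{o} limit theorem is needed. A few additional lines double the exponent in the error term. For weights that are bounded and have a bounded reciprocal in the lens, this gives the optimal order $O(n^{-1})$.
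\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
The leading behaviour of orthogonal polynomials on $[-1,1]$ for large degree $n$ goes back to Bernstein and Szeg\H{o} \cite[Ch.~12]{GS}. The size of the error is sensitive to the behaviour of the weight at the endpoints. For a Jacobi weight times a positive function analytic near $[-1,1]$, Kuijlaars, McLaughlin, Van Assche and Vanlessen \cite{KMVV} found a complete expansion, using the Riemann--Hilbert (R-H) problem of Fokas, Its and Kitaev \cite{FIK} and the steepest descent method of Deift and Zhou \cite{DZ}. Factors with finitely many derivatives on the closed interval have been treated by $\overline\partial$-methods (see \cite{Tr}, \cite{Y} and the references there).

Piorkowski \cite{P} considered weights $\rho$ which are analytic in a lens around $(-1,1)$ and are restricted at the endpoints only by
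\begin{equation}\label{Pcond}
|\rho(z)| = O(|z\pm1|^{-1/\nu_++\varepsilon}), \qquad |\rho(z)|^{-1} = O(|z\pm1|^{-1/\nu_-+\varepsilon}).
\end{equation}
Such a weight need not even have limits at $\pm1$, as the example $\exp(\sin\log(1-x^2))$ shows. His main result on orthogonal polynomials \cite[Thm.~4.4]{P} states that the Bernstein--Szeg\H{o} formulas hold, both off the interval and in the lens, with an error of order $n^{-\lambda}$, where
\begin{equation}\label{lambda}
\lambda := \frac12 - \frac{2}{\min\{\nu_+,\nu_-\}} - \frac{2}{\nu_-}.
\end{equation}
His hypotheses on $\nu_\pm$ ensure that $\lambda>0$. The proof follows a general principle \cite[Thm.~3.1]{P}: an a priori $L^p$-estimate for the solution of a R-H problem can replace the local parametrices. Most of the work goes into that estimate, which rests on Szeg\H{o}'s limit theorem and on the $L^p$-boundedness of Cauchy operators on the union of the interval and the lens boundary. We know of no other proof in the literature.

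In this paper we prove \cite[Thm.~4.4]{P} directly. Let $G_n$ be the expected leading term of the orthogonal polynomial $p_n$, and integrate $p_n$ against the Christoffel--Darboux quotient formed from $G_n$ and $G_{n-1}$. By Cauchy's formula the result is exactly $p_n-G_n$, up to a constant factor. On the other hand the quotient is close in $L^2(\rho\,dx)$ to a polynomial of degree less than $n$, so the result is small by orthogonality.

The ingredients have a long history. Integrating against the kernel of a comparison system is the idea behind Bernstein's integral equation and Korous' theorem (\cite[Sects.~7.1, 12.4]{GS}, see also \cite{Lub}, \cite{Nut}). Weighted Faber polynomials were used as trial polynomials on arcs by Widom \cite{W}, and their approximate orthogonality appears in the recent work \cite{BERW}. From \cite{P} we take the insight that an integral bound for $p_n$, together with decay along the lens boundary, makes a local analysis at $\pm1$ unnecessary.

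\subsection{Outline of this paper}
Section 2 introduces the leading terms and derives an exact formula for the error. In Section 3 we estimate this formula and obtain Theorem \ref{main}, which contains \cite[Thm.~4.4]{P}. We then show that the exponent can be doubled. The discussion section compares the argument with the original one. The general principle \cite[Thm.~3.1]{P} is not needed for any of this, but a direct proof of it is included in the appendix.

\section{Approximating orthogonal polynomials}
\subsection{Weights and model functions}
Let $\Omega_h$ be the open rhombus with vertices $\pm1$ and $\pm\I h$. By a \emph{lens} we mean a bounded open set $\cL$ with $\cL\cap\R=(-1,1)$ that contains some $\Omega_h$. Thus the opening angles at $\pm1$ are positive, as in \cite[Fig.~1]{P}. We assume that $\rho$ is analytic in $\cL$, positive on $(-1,1)$, and satisfies
\begin{equation}\label{cond}
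|\rho(z)|\le C|z^2-1|^{-\alpha}, \qquad |\rho(z)|^{-1}\le C|z^2-1|^{-\beta}, \qquad z\in\cL,
\end{equation}
with $\alpha,\beta\ge0$ and
\begin{equation}\label{mu}
\mu := \tfrac12-2\alpha-2\beta>0.
\end{equation}
Condition \eqref{Pcond} implies \eqref{cond} with $\alpha=1/\nu_+$ and $\beta=1/\nu_-$, and then $\mu\ge\lambda$. So every weight admitted in \cite[Thm.~4.4]{P} is covered.

We write $\langle f,g\rangle:=\int_{-1}^1 fg\rho\,dx$ and $\Vert f\Vert^2:=\langle f,\overline f\rangle$, and denote by $p_n$ the $n$-th orthogonal polynomial with leading coefficient $2^n$. Fix any $h\in(0,1)$ so small that $\overline{\Omega_h}\setminus\{\pm1\}\subset\cL$. Put $\Omega:=\Omega_h$ and $\Gamma:=\partial\Omega$, oriented counterclockwise. Positive constants $c,C$ may change from line to line. They may depend on $\rho$, $h$ and the compact sets considered below, but never on the degree.

For $z\notin[-1,1]$ let $\varphi(z):=z+\sqrt{z^2-1}$, with $|\varphi|>1$, and
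\begin{equation}
b(z):=(1-\varphi(z)^{-2})^{-1/2}=\frac{\varphi(z)^{1/2}}{\sqrt2\,(z^2-1)^{1/4}},
\end{equation}
where all roots are positive for $z>1$. The Szeg\H{o} function is
\begin{equation}
D(z):=\exp\bigg(\frac{\sqrt{z^2-1}}{2\pi}\int_{-1}^1\frac{\log\rho(x)}{\sqrt{1-x^2}}\,\frac{dx}{z-x}\bigg), \qquad D_\infty:=D(\infty)>0.
\end{equation}
Our model functions are
\begin{equation}\label{PhiPsi}
\Phi_m:=D_\infty D^{-1}b\,\varphi^{m}, \qquad \Psi_m:=D_\infty D\,b\,\varphi^{-m-1}, \qquad m\ge1.
\end{equation}
At infinity, $\Phi_m\sim(2z)^m$ and $\Psi_m\sim D_\infty^2(2z)^{-m-1}$. The subscripts $\pm$ will denote limits on $(-1,1)$ from above and below.

\begin{lemma}\label{model}
The functions $\Phi_m$ and $\Psi_m$ extend continuously to either side of $(-1,1)$, where
\begin{equation}\label{jump}
\pm\I\Psi_{m,\pm}=\rho\,\Phi_{m,\mp}, \qquad |\Phi_{m,\pm}|^2\rho=\frac{D_\infty^2}{2\sqrt{1-x^2}}.
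\end{equation}
For $|z|\le2$, $z\notin[-1,1]$, they satisfy
\begin{equation}\label{growth}
|\Phi_m|\le C|z^2-1|^{-1/4-\beta/2}|\varphi|^m, \qquad |\Psi_m|\le C|z^2-1|^{-1/4-\alpha/2}|\varphi|^{-m}.
\end{equation}
\end{lemma}
\begin{proof}
The substitution $x=\cos\theta$ gives
\[
\log D^2=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{\varphi+\E^{\I\theta}}{\varphi-\E^{\I\theta}}\log\rho(\cos\theta)\,d\theta,
\]
so $\log|D|^2$ is the Poisson integral of $\log\rho(\cos\theta)$ in $|\varphi|>1$. The density is smooth for $0<|\theta|<\pi$. Hence $D$ has continuous limits on $(-1,1)$, with $D_-=\overline{D_+}$ and $D_+D_-=\rho$. For $0<\theta<\pi$ we have
\[
\varphi_\pm=\E^{\pm\I\theta}, \qquad b_\pm=(2\sin\theta)^{-1/2}\E^{\pm\I(\theta/2-\pi/4)}.
\]
Thus $\pm\I b_\pm/\varphi_\pm=b_\mp$, and \eqref{jump} follows.

The Poisson integral of $\log(1-x^2)=2\log|(1-\E^{-2\I\theta})/2|$ equals $2\log|(1-\varphi^{-2})/2|=\log|(z^2-1)/\varphi^2|$. As the Poisson kernel is positive, \eqref{cond} yields $|D|^2\le C|z^2-1|^{-\alpha}$ and $|D|^{-2}\le C|z^2-1|^{-\beta}$ for $|z|\le2$. This proves \eqref{growth}.
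\end{proof}

Define $f_m:=\pm\I\Psi_m/\rho$ for $z\in\cL$ with $\pm\imaginary z>0$. The expected leading term of $p_m$ is
\begin{equation}
G_m:=\begin{cases}\Phi_m &\text{in } \C\setminus\overline\Omega,\\ \Phi_m+f_m &\text{in } \Omega\setminus\R.\end{cases}
\end{equation}
By \eqref{jump} both limits of $G_m$ on $(-1,1)$ equal the real function $\Phi_{m,+}+\Phi_{m,-}$. So $G_m$ extends analytically to $\Omega$, and \eqref{jump} also gives
\begin{equation}\label{G}
\rho\,G_m=\I(\Psi_{m,+}-\Psi_{m,-}) \ \text{ on } (-1,1), \qquad \Vert G_m\Vert^2\le2\pi D_\infty^2.
\end{equation}
Since $f_n\Psi_{n-1}=f_{n-1}\Psi_n$, we read off from \eqref{PhiPsi} that
\begin{equation}\label{wronskian}
G_n\Psi_{n-1}-G_{n-1}\Psi_n=D_\infty^2b^2(1-\varphi^{-2})=D_\infty^2
\end{equation}
off $\Gamma\cup[-1,1]$.

\subsection{Two Cauchy formulas}
Let $Q_m$ be the polynomial part of $\Phi_m$ at infinity. This weighted Faber polynomial has degree $m$ and leading coefficient $2^m$.

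\begin{lemma}\label{cauchy}
For every polynomial $P$ of degree at most $m+1$,
\begin{equation}\label{C1}
\frac1{2\pi}\int_{-1}^1\frac{P(x)G_m(x)}{z-x}\rho(x)\,dx=P(z)\Psi_m(z)-(P\Psi_m)(\infty), \qquad z\notin[-1,1].
\end{equation}
Moreover, for $z\notin\Gamma$,
\begin{equation}\label{C2}
G_m(z)=Q_m(z)+E_m(z), \qquad E_m(z):=\frac1{2\pi\I}\oint_\Gamma\frac{f_m(t)}{t-z}\,dt.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{cond}, \eqref{mu} and \eqref{growth}, each of $\Phi_m$, $\Psi_m$, $f_m$ is $O(|z^2-1|^{-1/2})$ near $\pm1$. Small circular arcs around the endpoints therefore contribute nothing to Cauchy's formula in the limit.

The function $P\Psi_m$ is analytic off $[-1,1]$, including at infinity, and its jump is $-\I PG_m\rho$ by \eqref{G}. Cauchy's formula for this function is \eqref{C1}.

Next, write down Cauchy's formula for $G_m$ in $\Omega$ and in the region between $\Gamma$ and a large circle, and add the two. The circle contributes $Q_m$. The two boundary values of $G_m$ on $\Gamma$ differ by $f_m$, so $\Gamma$ contributes $E_m$.
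\end{proof}

\subsection{Residual formula}
For $z\notin\Gamma$ and $x\in(-1,1)$ consider the difference quotient
\begin{equation}\label{Ez}
E_m^z(x):=\frac{E_m(z)-E_m(x)}{z-x}=\frac1{2\pi\I}\oint_\Gamma\frac{f_m(t)}{(t-z)(t-x)}\,dt.
\end{equation}

\begin{proposition}\label{residual}
For $n\ge2$ and $z\notin\Gamma\cup[-1,1]$,
\begin{equation}\label{identity}
2\pi D_\infty^2\big(p_n(z)-G_n(z)\big)=G_{n-1}(z)\langle p_n,E_n^z\rangle-G_n(z)\langle p_n,E_{n-1}^z\rangle.
\end{equation}
\end{proposition}
\begin{proof}
Both sides are equal to $\langle p_n,K\rangle$, where
\[
K(x):=\frac{G_n(z)G_{n-1}(x)-G_{n-1}(z)G_n(x)}{z-x}.
\]
Indeed, $(p_n\Psi_{n-1})(\infty)=D_\infty^2$ and $(p_n\Psi_n)(\infty)=0$. So \eqref{C1} and \eqref{wronskian} give, with all functions evaluated at $z$,
\[
\frac{\langle p_n,K\rangle}{2\pi}=G_n(p_n\Psi_{n-1}-D_\infty^2)-G_{n-1}p_n\Psi_n=D_\infty^2(p_n-G_n).
\]
On the other hand,
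\[
K(x)=G_{n-1}(z)\frac{G_n(z)-G_n(x)}{z-x}-G_n(z)\frac{G_{n-1}(z)-G_{n-1}(x)}{z-x}.
\]
Insert $G_m=Q_m+E_m$. The difference quotients of $Q_n$ and $Q_{n-1}$ are polynomials in $x$ of degree less than $n$, so they are orthogonal to $p_n$. What remains is the right-hand side of \eqref{identity}.
\end{proof}

\section{Large \texorpdfstring{$n$}{n} limit}
\subsection{Error bounds}
It remains to estimate a single integral along $\Gamma$. We abbreviate $d(z):=\dist(z,\Gamma)$.

\begin{lemma}\label{small}
For $m\ge1$ and $z\notin\Gamma$,
\begin{equation}
\Vert E_m\Vert\le Cm^{-\mu}, \qquad \Vert E_m^z\Vert\le Cm^{-\mu}/d(z).
\end{equation}
\end{lemma}
\begin{proof}
For $t\in\Gamma$ let $s:=\dist(t,\{\pm1\})$. This is the arc length on each side of the rhombus, and $s\le|t^2-1|\le2s$. Near $t=1$ we have $\log\varphi(t)=\sqrt{2(t-1)}+O(s)$, where $|\arg(t-1)|$ is a constant less than $\pi$. By symmetry and compactness, $|\varphi(t)|\ge\E^{c\sqrt s}$ on all of $\Gamma$. Hence \eqref{cond} and \eqref{growth} give
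\begin{equation}\label{onGamma}
|\Psi_m(t)|\le Cs^{-1/4-\alpha/2}\E^{-cm\sqrt s}, \qquad |f_m(t)|\le Cs^{-1/4-\alpha/2-\beta}\E^{-cm\sqrt s}.
\end{equation}
For $x\in(-1,1)$ put $y:=1-|x|$. From $|t-x|\ge|\imaginary t|\ge cs$ and $y\le s+|t-x|$ we get $|t-x|\ge c(s+y)$. Therefore
\[
\Vert(t-\cdot\,)^{-1}\Vert^2\le C\int_0^\infty\frac{y^{-\alpha}\,dy}{(s+y)^2}=Cs^{-1-\alpha}.
\]
By Minkowski's inequality applied to \eqref{C2} and \eqref{Ez}, both $\Vert E_m\Vert$ and $d(z)\Vert E_m^z\Vert$ are at most
\[
\frac1{2\pi}\int_\Gamma|f_m(t)|\,\Vert(t-\cdot\,)^{-1}\Vert\,|dt|\le C\int_0^\infty s^{-3/4-\alpha-\beta}\E^{-cm\sqrt s}\,ds=Cm^{-\mu}.
\]
The last integral converges because $\mu>0$, and it is evaluated by putting $s=u/m^2$.
\end{proof}

Among the polynomials of degree $n$ with leading coefficient $2^n$, the polynomial $p_n$ has the least norm. So \eqref{G} and Lemma \ref{small} provide the a priori estimate
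\begin{equation}\label{apriori}
\Vert p_n\Vert\le\Vert Q_n\Vert\le\Vert G_n\Vert+\Vert E_n\Vert\le C.
\end{equation}
The Cauchy--Schwarz inequality in \eqref{identity} now shows that
\begin{equation}\label{uniform}
|p_n(z)-G_n(z)|\le\frac{Cn^{-\mu}}{d(z)}\big(|G_n(z)|+|G_{n-1}(z)|\big), \qquad z\notin\Gamma,\ n\ge2,
\end{equation}
where the points $z\in(-1,1)$ are included by continuity. Since $\mu\ge\lambda$, the following consequence contains \cite[Thm.~4.4]{P}.

\begin{theorem}\label{main}
Let $\rho$ be analytic in a lens $\cL$ and positive on $(-1,1)$, and assume \eqref{cond} and \eqref{mu}. Let $U\subset(\C\cup\{\infty\})\setminus[-1,1]$ and $V\subset\cL$ be compact. Then, uniformly for $z\in U$,
\begin{equation}\label{asymU}
p_n(z)=\frac{D_\infty\varphi(z)^{n+1/2}}{\sqrt2\,D(z)(z^2-1)^{1/4}}+O(n^{-\mu}z^{-1}\varphi(z)^n),
\end{equation}
and uniformly for $z\in V$,
\begin{equation}\label{asymV}
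\begin{split}
p_n(z)=\frac{D_\infty}{\sqrt2\,(z^2-1)^{1/4}}\bigg(\frac{\varphi(z)^{n+1/2}}{D(z)}\pm\I\frac{D(z)}{\rho(z)}\varphi(z)^{-n-1/2}\bigg)\quad&\\
+\,O(n^{-\mu}\varphi(z)^n)&.
\end{split}
\end{equation}
The sign is that of $\imaginary z$, and the two one-sided limits of the leading term agree on $(-1,1)$.
\end{theorem}
\begin{proof}
The leading terms are $\Phi_n$ and $\Phi_n+f_n$, and the agreement of the limits was noted before \eqref{G}.

Given $U$, take $h$ so small that $\overline\Omega\cap U=\emptyset$. On $U$ we then have $G_m=\Phi_m=O(\varphi^m)$ and $d(z)\ge c|z|$. So \eqref{uniform} gives \eqref{asymU}.

Given $V$, take any admissible $h$. The compact set $V\setminus\Omega$ does not meet $\R$. Hence for some $\eta>0$ the part of $V$ with $|\imaginary z|\le\eta$ is a compact subset of $\Omega$. There $G_m=\Phi_m+f_m=O(\varphi^m)$ and $d(z)\ge c$, so \eqref{uniform} gives \eqref{asymV}. On the part of $V$ with $|\imaginary z|\ge\eta$, formula \eqref{asymV} follows from \eqref{asymU}, because $f_n=O(\E^{-cn})$ there.
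\end{proof}

\subsection{Doubling the exponent}
The proof of Piorkowski's theorem is complete at this point. We can gain more by replacing $p_n$ with $p_n-G_n$ before applying the Cauchy--Schwarz inequality, in the spirit of the Aubin--Nitsche argument of numerical analysis \cite[Sect.~3.2]{Ci}.

\begin{theorem}\label{double}
Theorem \ref{main} remains true with $n^{-2\mu}$ in place of $n^{-\mu}$. In particular, if $\rho$ and $1/\rho$ are bounded in $\cL$, it holds with $n^{-1}$.
\end{theorem}
\begin{proof}
Take $m=n$ and $\deg P<n$ in \eqref{C1}. The right-hand side is $O(z^{-2})$ at infinity, so $\langle P,G_n\rangle=0$. Thus the real function $p_n-G_n$ is orthogonal to all polynomials of degree less than $n$, and in particular to $p_n-Q_n$. These two functions differ by $E_n$, so Pythagoras' theorem gives $\Vert p_n-G_n\Vert\le\Vert E_n\Vert$. For $m\in\{n-1,n\}$, Lemma \ref{small} then yields
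\[
|\langle p_n-G_n,E_m^z\rangle|\le Cn^{-2\mu}/d(z).
\]
Next we use \eqref{Ez}, Fubini's theorem and \eqref{C1} with $P=1$, followed by \eqref{onGamma}:
\[
|\langle G_n,E_m^z\rangle|=\bigg|\oint_\Gamma\frac{f_m(t)\Psi_n(t)}{t-z}\,dt\bigg|
\le\frac{C}{d(z)}\int_0^\infty s^{-1/2-\alpha-\beta}\E^{-cn\sqrt s}\,ds=\frac{Cn^{-1/2-\mu}}{d(z)}.
\]
As $\mu\le1/2$, the two estimates add up to $|\langle p_n,E_m^z\rangle|\le Cn^{-2\mu}/d(z)$. By \eqref{identity}, the bound \eqref{uniform} holds with exponent $2\mu$, and we conclude as before.
\end{proof}

\begin{remark}\label{sharp}
The order $n^{-1}$ in \eqref{asymU} cannot be improved. For the Legendre weight $\rho\equiv1$ we have
\[
p_n=(2z)^n-\tfrac{2n(n-1)}{2n-1}(2z)^{n-2}+\dots, \qquad \Phi_n=(2z)^n-\big(n-\tfrac12\big)(2z)^{n-2}+\dots
\]
So the coefficient of $(2z)^{-2}$ in $(p_n-\Phi_n)\varphi^{-n}$ is $1/(4n-2)$. By Cauchy's inequality, the maximum modulus of this function on $|z|=2$ is at least $c/n$.
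\end{remark}

\section{Discussion}
Formula \eqref{identity} is a scalar counterpart of the first row of the integral representation for the residual R-H solution in \cite[Sect.~2.3]{P}. We obtained it without setting up, transforming or solving a R-H problem. The larger saving is in the estimates. The original argument moves the Cauchy transform of $p_n\rho$ and the functions $D^{\pm1}$ from the interval to the lens boundary in unweighted $L^p$-spaces, and then balances four H\"older exponents. Here $p_n$ stays in $L^2(\rho\,dx)$, and only explicit functions are estimated on $\Gamma$, pointwise. No singular integral operator has to be bounded. The polynomial $Q_n$ that makes the error small also gives the a priori estimate \eqref{apriori}, which replaces Szeg\H{o}'s limit theorem.

The optimal error bound is left as an open problem in \cite[Sect.~5]{P}, where the order $n^{-1/2}$ is stated for weights with $\rho^{\pm1}$ bounded. Theorem \ref{double} and Remark \ref{sharp} show that the optimal order for this class is $n^{-1}$. We make no claim of optimality when $\alpha+\beta>0$. Like the original proof, ours uses the positivity of the weight and gives no asymptotics at the endpoints themselves.

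\appendix
\section{The general R-H estimate}
For completeness we prove \cite[Thm.~3.1]{P}. The idea is the one in \cite{P}. We only observe that the correspondence with singular integral equations \cite[Prop.~2.1]{P} can be left out.

Let $\Sigma=\Sigma^{mod}\cup\Sigma^{exp}$ be an oriented contour. Let $S(\cdot,n)$ and $N$ be matrix functions of determinant one, analytic off $\Sigma$ and $\Sigma^{mod}$ respectively, and normalized to $\id$ at infinity. They have the same jump matrix on $\Sigma^{mod}$, while $S_+=S_-(\id+w)$ on $\Sigma^{exp}$. As in \cite[Sect.~2]{P}, the contour and the boundary values are understood in the Smirnov class framework of \cite{JL}, so that Cauchy's formula applies to $SN^{-1}-\id$. Near each of finitely many points $\kappa\in\Sigma^{exp}$ we assume
\begin{equation}\label{local}
|w(k,n)|\le C\E^{-cn|k-\kappa|^\chi}, \qquad |N(k)^{-1}|\le C|k-\kappa|^{-1/4},
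\end{equation}
with $\chi>0$. On the rest of $\Sigma^{exp}$, the matrix $N^{-1}$ is bounded and $w$ is exponentially small in $n$. For an unbounded contour this smallness refers to the $L^q$-norms of $k^jw$, as is also needed in \cite{P}.

\begin{theorem}
Let $1\le q<4$ and $1/p+1/q=1$. Suppose that $\Vert S_-\Vert_{L^p(\Sigma^{exp})}=O(n^r)$ and $\sigma:=\frac1{q\chi}-\frac1{4\chi}-r>0$. Then
\begin{equation}\label{A1}
S(z,n)=\big(\id+O(n^{-\sigma}\dist(z,\Sigma^{exp})^{-1})\big)N(z).
\end{equation}
Moreover, for each $\ell\ge0$ there are matrices $\theta_j(n)=O(n^{-\sigma})$ with
\begin{equation}\label{A2}
S(z,n)=\Big(\id+\sum_{j=1}^\ell\theta_j(n)z^{-j}+O(z^{-\ell-1})\Big)N(z),
\end{equation}
as $z\to\infty$ in such a way that $|1-k/z|\ge\varepsilon>0$ for all $k\in\Sigma^{exp}$.
\end{theorem}
\begin{proof}
The function $SN^{-1}$ has no jump on $\Sigma^{mod}$, and its additive jump on $\Sigma^{exp}$ is $J:=S_-wN^{-1}$. By Cauchy's formula,
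\[
S(z,n)N(z)^{-1}=\id+\frac1{2\pi\I}\int_{\Sigma^{exp}}\frac{J(k,n)}{k-z}\,dk.
\]
We have $\int_0^\infty u^{-q/4}\E^{-cqnu^\chi}du=Cn^{-(1-q/4)/\chi}$. So \eqref{local} and H\"older's inequality give $\Vert k^jJ\Vert_{L^1(\Sigma^{exp})}=O(n^{-\sigma})$ for each $j\ge0$. The case $j=0$ proves \eqref{A1}. Expanding $(k-z)^{-1}$ in powers of $k/z$ proves \eqref{A2}, with $\theta_j=-\frac1{2\pi\I}\int k^{j-1}J\,dk$ and a remainder bounded by $\Vert k^\ell J\Vert_{L^1}/(2\pi\varepsilon|z|^{\ell+1})$.
\end{proof}

\end{document}
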